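\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Rnp}{\mathbb R^{N+1}_+}
\newcommand{\K}{\mathscr K}
\newcommand{\Pa}{\mathscr P^{(a)}}
\newcommand{\vf}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a sharp Harnack inequality]{A short proof of the sharp Harnack inequality for a class of extended equations of H\"ormander type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the sharp Harnack inequality of Garofalo and Tralli for the extension semigroup of a hypoelliptic operator of Kolmogorov type. The kernel of this semigroup is the product of a Gaussian and a Bessel heat kernel, and the latter is a superposition of planar Gaussians when its parameter is nonnegative. One completion of squares estimates both factors, with the exact constants. The argument needs no Li-Yau inequality and no control curve, and nothing in it is differentiated.
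\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

In \cite{GT}, \cite{GTfi} Garofalo and Tralli studied the fractional powers of the evolution operators
\begin{equation}\label{K0}
\K u \overset{def}{=} \operatorname{tr}(Q\nabla^2 u) + \langle BX,\nabla u\rangle - \p_t u,\qquad X\in\RN,
\end{equation}
where $Q=Q^\star\ge 0$ and $B$ are constant real $N\times N$ matrices, and $\star$ denotes transposition. The model case is Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle-\p_t$, see \cite{Kol}. Our only hypothesis on $Q$ and $B$ is H\"ormander's condition for hypoellipticity in \cite{Ho},
\begin{equation}\label{Kt}
K(t) \overset{def}{=} \frac 1t\int_0^t e^{\sigma B}Qe^{\sigma B^\star}d\sigma>0\qquad\text{for every } t>0.
\end{equation}
Under this condition the matrix
\begin{equation}\label{Ct}
C(t) \overset{def}{=} \int_0^t e^{-\tau B}Qe^{-\tau B^\star}d\tau = e^{-tB}\,tK(t)\,e^{-tB^\star}
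\end{equation}
is positive definite as well. For a symmetric positive definite matrix $S$ we write
\[
|u|_S^2 = \langle S^{-1}u,u\rangle.
\]
In this notation the fundamental solution of \eqref{K0} is
\begin{equation}\label{p}
p(X,W,t) = \frac{(4\pi)^{-N/2}}{\sqrt{\det(tK(t))}}\exp\left(-\frac14\,|W-e^{tB}X|^2_{tK(t)}\right).
\end{equation}

The extension procedure of Caffarelli and Silvestre \cite{CS} was adapted to \eqref{K0} in \cite{GT}. It leads to the operator $z^a(\K+\p_z^2+\frac az\p_z)$, $a>-1$, where $(X,z)$ ranges in $\Rnp=\RN\times(0,\infty)$. With a Neumann condition on $\{z=0\}$, the corresponding \emph{extension semigroup} is defined by
\begin{equation}\label{Pa}
\Pa_t\vf(X,z) = \int_0^\infty\!\!\int_{\RN} p(X,W,t)\,p^{(a)}(z,w,t)\,\vf(W,w)\,w^a\,dW\,dw.
\end{equation}
Here $p^{(a)}$ is the Bessel heat kernel
\begin{equation}\label{pa}
p^{(a)}(z,w,t) = (2t)^{-\frac{a+1}2}\,\Lambda_a\left(\frac{zw}{2t}\right)e^{-\frac{z^2+w^2}{4t}},
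\end{equation}
and $\Lambda_a$ is the normalised modified Bessel function
\begin{equation}\label{La}
\Lambda_a(x) = x^{\frac{1-a}2}I_{\frac{a-1}2}(x) = 2^{\frac{1-a}2}\sum_{k=0}^\infty\frac{x^{2k}}{4^k\,k!\,\G(k+\frac{a+1}2)}.
\end{equation}
The series shows that $p^{(a)}$ is positive and continuous for $z,w\ge0$. In particular, \eqref{Pa} is also defined at $z=0$.

The purpose of this note is to give a short proof of the sharp Harnack inequality for \eqref{Pa} established in \cite[Theorem 5.4]{GTfi}. The original proof follows the method of Li and Yau \cite{LY}, which had been applied to Kolmogorov operators by Carciola, Pascucci and Polidoro \cite{CPP}, and to the Bessel operator and the extended heat equation by Garofalo \cite{G}. It has four steps. The derivative of $\log\det C(t)$ is first computed from a matrix differential equation. A gradient estimate is then obtained for the logarithm of the kernel; its Bessel part is imported from \cite{G}, and rests on the inequality $I_{\nu+1}<I_\nu$ for $\nu\ge-1/2$. This estimate is next transferred to $\log \Pa_t\vf$. Finally, it is integrated along the optimal trajectory of a control problem. We mention that Li and Qian \cite{LQ} also go through a gradient estimate for the related Dunkl heat equation, starting from an integral formula similar to \eqref{poisson} below. For local Harnack inequalities for weighted Kolmogorov equations we refer to the recent work of Nystr\"om \cite{N}.

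We dispense with all four steps by comparing the kernels at the two times directly. For the classical heat equation this idea is known. The closest work we are aware of is that of Dembny and Sier\.z\k{e}ga \cite[Section 2]{DS}, who recover in this way the Hadamard-Pini inequality on the line, and then treat the half-Laplacian. Our contribution is the observation that the matrix form of their quadratic inequality, which is itself classical, accounts for both the degenerate operator \eqref{K0} and the singular Bessel term.

The note is organised as follows. In Section \ref{sec2} we prove the quadratic inequality, and apply it once in $\RN$ and once in $\R^2$. In Section \ref{sec3} we multiply the two resulting estimates to obtain the Harnack inequality, see Theorem \ref{T:main}, and we then discuss its sharpness. The proof of the theorem uses only the definitions \eqref{Kt}--\eqref{La} and Euler's beta integral.

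\section{Comparison of the kernels at two different times}\label{sec2}

In this section we estimate separately the two factors of the kernel in \eqref{Pa}. Throughout, we fix $0<s<t<\infty$, $X,Y\in\RN$ and $z,\zeta\ge0$, and we let
\begin{align*}
H_1 &= \left(\frac{\det(tK(t))}{\det(sK(s))}\right)^{\frac12}\exp\left(\frac14\,|X-e^{-(t-s)B}Y|^2_{C(t-s)}\right),\\
H_2 &= \left(\frac ts\right)^{\frac{a+1}2}\exp\left(\frac{|z-\zeta|^2}{4(t-s)}\right).
\end{align*}
Our one tool is the extremal property of the parallel sum of two matrices, see \cite{AD}. We include its proof.

\begin{lemma}\label{L:square}
Let $S,T$ be symmetric positive definite $d\times d$ matrices, and let $u,v\in\R^d$. Then
\begin{equation}\label{square}
e^{-\frac14|u|_S^2}\le e^{-\frac14|u+v|_{S+T}^2}\;e^{\frac14|v|_T^2},
\end{equation}
and equality holds when $S^{-1}u=T^{-1}v$.
\end{lemma}

\begin{proof}
Let $\xi=(S+T)^{-1}(u+v)$. Expanding the squares, we find
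\begin{align*}
0\le |u-S\xi|_S^2+|v-T\xi|_T^2 &= |u|_S^2+|v|_T^2-2\langle u+v,\xi\rangle+\langle (S+T)\xi,\xi\rangle\\
&= |u|_S^2+|v|_T^2-|u+v|_{S+T}^2,
\end{align*}
which gives \eqref{square}. If $S^{-1}u=T^{-1}v$, then this vector equals $\xi$, and both squares vanish.
\end{proof}

\subsection{The H\"ormander kernel}

For the kernel \eqref{p} it is enough to split the integral in \eqref{Kt} at the time $s$.

\begin{lemma}\label{L:hor}
For every $W\in\RN$ one has
\begin{equation}\label{hor}
p(Y,W,s)\le H_1\,p(X,W,t).
\end{equation}
Equality holds at some point $W=W_0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:square} in $\RN$ with
\[
S=sK(s),\quad T=e^{tB}C(t-s)e^{tB^\star},\quad u=W-e^{sB}Y,\quad v=e^{sB}Y-e^{tB}X.
\]
The substitution $\sigma=t-\tau$ gives $T=\int_s^te^{\sigma B}Qe^{\sigma B^\star}d\sigma$, and so $S+T=tK(t)$. Moreover, $u+v=W-e^{tB}X$ and
\[
|v|_T^2=|e^{-tB}v|^2_{C(t-s)}=|X-e^{-(t-s)B}Y|^2_{C(t-s)}.
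\]
Multiplying \eqref{square} by $(4\pi)^{-N/2}(\det S)^{-1/2}$, and recalling \eqref{p}, we obtain \eqref{hor}. Equality holds at $W_0=e^{sB}Y+ST^{-1}v$.
\end{proof}

\subsection{The Bessel kernel}

When $a\ge0$ there is a finite positive measure $\mu_a$ on $[0,\pi]$ such that
\begin{equation}\label{poisson}
\Lambda_a(x)=\int_{[0,\pi]}e^{x\cos\theta}\,d\mu_a(\theta),\qquad x\ge0.
\end{equation}
This is Poisson's classical formula, see \cite[\S 3.71]{W}, and it can be read off from \eqref{La} and the identity $4^kk!\,\G(k+\frac12)=\sqrt\pi\,(2k)!$. Indeed, for $a=0$ these give $\Lambda_0(x)=(2\pi)^{-1/2}(e^x+e^{-x})$, so we take $\mu_0=(2\pi)^{-1/2}(\delta_0+\delta_\pi)$. For $a>0$ we take for $\mu_a$ a multiple of $(\sin\theta)^{a-1}d\theta$. On expanding the exponential, the odd powers of $\cos\theta$ integrate to zero and the even ones give beta integrals, so that
\[
\int_0^\pi e^{x\cos\theta}(\sin\theta)^{a-1}d\theta=\sum_{k=0}^\infty\frac{x^{2k}}{(2k)!}\,\frac{\G(k+\frac12)\G(\frac a2)}{\G(k+\frac{a+1}2)}=2^{\frac{a-1}2}\sqrt\pi\,\G(\tfrac a2)\,\Lambda_a(x).
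\]

We now identify $\R^2$ with $\mathbb C$. Since $|we^{i\theta}-z|^2=z^2+w^2-2zw\cos\theta$, inserting \eqref{poisson} in \eqref{pa} yields
\begin{equation}\label{mix}
p^{(a)}(z,w,t)=(2t)^{-\frac{a+1}2}\int_{[0,\pi]}e^{-\frac{|we^{i\theta}-z|^2}{4t}}\,d\mu_a(\theta),\qquad a\ge0.
\end{equation}
This is the familiar expression of $p^{(a)}$ as a Hankel translate of a Gaussian; for such translations see \cite{Hi}. What matters here is that $\mu_a$ is positive and does not depend on $z$, $w$ or $t$.

\begin{lemma}\label{L:bes}
Suppose that either $a\ge0$, or $a>-1$ and $\zeta=0$. Then for every $w\ge0$ one has
\begin{equation}\label{bes}
p^{(a)}(\zeta,w,s)\le H_2\,p^{(a)}(z,w,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $a\ge0$. Lemma \ref{L:square} in $\R^2$, with $S=s\operatorname{Id}$, $T=(t-s)\operatorname{Id}$, $u=we^{i\theta}-\zeta$ and $v=\zeta-z$, reads
\[
e^{-\frac{|we^{i\theta}-\zeta|^2}{4s}}\le e^{-\frac{|we^{i\theta}-z|^2}{4t}}\;e^{\frac{|z-\zeta|^2}{4(t-s)}}.
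\]
We integrate against $(2s)^{-\frac{a+1}2}d\mu_a(\theta)$, and \eqref{bes} follows from \eqref{mix}.

Let now $a>-1$ and $\zeta=0$. By \eqref{pa}, the claim is the product of the three inequalities
\[
\Lambda_a(0)\le\Lambda_a\left(\frac{zw}{2t}\right),\qquad e^{-\frac{w^2}{4s}}\le e^{-\frac{w^2}{4t}},\qquad 1\le e^{-\frac{z^2}{4t}}\,e^{\frac{z^2}{4(t-s)}}.
\]
The first holds because the coefficients in \eqref{La} are positive, and the other two because $0<s<t$.
\end{proof}

\section{The Harnack inequality for the extension semigroup}\label{sec3}

We can now prove the main result. For $\vf\in C_0^\infty(\Rnp)$, the cases $a\ge0$, $z,\zeta>0$ and $a>-1$, $z=\zeta=0$ of the next statement are the two assertions of \cite[Theorem 5.4]{GTfi}. For a general Borel function $\vf\ge0$ we allow the integral \eqref{Pa} to be $+\infty$.

\begin{theorem}[Sharp Harnack inequality]\label{T:main}
Let $a\ge0$, and let $\vf\ge0$ be a Borel function on $\Rnp$. For all $X,Y\in\RN$, $z,\zeta\ge0$ and $0<s<t<\infty$, one has
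\begin{align}\label{harnack}
\Pa_s\vf(Y,\zeta)&\le\Pa_t\vf(X,z)\left(\frac ts\right)^{\frac{N+a+1}2}\left(\frac{\det K(t)}{\det K(s)}\right)^{\frac12}\exp\left(\frac{|z-\zeta|^2}{4(t-s)}\right)\\
&\quad\times\exp\left(\frac14\left\langle C^{-1}(t-s)\big(X-e^{-(t-s)B}Y\big),X-e^{-(t-s)B}Y\right\rangle\right).\notag
\end{align}
If $\zeta=0$, and in particular if $z=\zeta=0$, then \eqref{harnack} holds for every $a>-1$.
\end{theorem}

\begin{proof}
In either case, Lemmas \ref{L:hor} and \ref{L:bes} give for every $(W,w)\in\Rnp$
\[
p(Y,W,s)\,p^{(a)}(\zeta,w,s)\le H_1H_2\;p(X,W,t)\,p^{(a)}(z,w,t).
\]
Integrating against $\vf(W,w)\,w^a\,dW\,dw$, we obtain $\Pa_s\vf(Y,\zeta)\le H_1H_2\,\Pa_t\vf(X,z)$. Since $\det(tK(t))=t^N\det K(t)$, the number $H_1H_2$ is the constant in \eqref{harnack}.
\end{proof}

We close with two remarks on the sharpness of the theorem.

\begin{remark}\label{R:sharp}
The constant in \eqref{harnack} is optimal for all $X,Y\in\RN$ and $0<s<t$ whenever $\zeta/s=z/t$, and in particular when $z=\zeta=0$. To see this, consider the quotient
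\[
R(W,w)=\frac{p(Y,W,s)\,p^{(a)}(\zeta,w,s)}{p(X,W,t)\,p^{(a)}(z,w,t)},
\]
which is continuous on $\RN\times[0,\infty)$. If $R$ exceeds a number $H$ at one point, then it does so on a ball contained in $\Rnp$. Every nonzero $\vf\in C_0^\infty(\Rnp)$, $\vf\ge0$, supported in that ball then satisfies
\[
\Pa_s\vf(Y,\zeta)>H\,\Pa_t\vf(X,z).
\]
Now $\zeta/s=z/t$ implies $\frac{z^2}t=\frac{\zeta^2}s+\frac{|z-\zeta|^2}{t-s}$, so that, by \eqref{pa}, equality holds in \eqref{bes} at $w=0$. With $W_0$ as in Lemma \ref{L:hor} we thus have $R(W_0,0)=H_1H_2$, and no constant $H<H_1H_2$ is admissible.
\end{remark}

\begin{remark}\label{R:range}
The first part of Theorem \ref{T:main} is false for every $a\in(-1,0)$. Indeed, one has $I_\nu(x)\sim e^x/\sqrt{2\pi x}$ as $x\to+\infty$, see \cite[\S 7.23]{W}. Hence $z^ap^{(a)}(z,z,t)\to(4\pi t)^{-1/2}$ as $z\to\infty$, and for $a<0$ we obtain
\[
\lim_{z\to\infty}\frac{p^{(a)}(z,z,s)}{p^{(a)}(z,z,t)}=\left(\frac ts\right)^{\frac12}>\left(\frac ts\right)^{\frac{a+1}2}.
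\]
For $\zeta=z$ large enough this gives $R(W_0,z)>H_1H_2$. As in Remark \ref{R:sharp}, \eqref{harnack} then fails for some nonnegative $\vf\in C_0^\infty(\Rnp)$. The failure of the sharp Li-Yau inequality for the Bessel semigroup in the same range was pointed out in \cite{G}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
W.N. Anderson, Jr. \& R.J. Duffin, \emph{Series and parallel addition of matrices}. J. Math. Anal. Appl. \textbf{26}~(1969), 576--594.

\bibitem{CS}
L. Caffarelli \& L. Silvestre, \emph{An extension problem related to the fractional Laplacian}. Comm. Partial Differential Equations \textbf{32}~(2007), 1245--1260.

\bibitem{CPP}
A. Carciola, A. Pascucci \& S. Polidoro, \emph{Harnack inequality and no-arbitrage bounds for self-financing portfolios}. Bol. Soc. Esp. Mat. Apl. SeMA \textbf{49}~(2009), 19--31.

\bibitem{DS}
M. Dembny \& M. Sier\.z\k{e}ga, \emph{A sharp Harnack bound for a nonlocal heat equation}. Bull. Pol. Acad. Sci. Math.; arXiv:2303.08186.

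\bibitem{G}
N. Garofalo, \emph{Two classical properties of the Bessel quotient $I_{\nu+1}/I_\nu$ and their implications in pde's}. arXiv:1810.09756.

\bibitem{GT}
N. Garofalo \& G. Tralli, \emph{A class of nonlocal hypoelliptic operators and their extensions}. Indiana Univ. Math. J. \textbf{70}~(2021); arXiv:1811.02968.

\bibitem{GTfi}
N. Garofalo \& G. Tralli, \emph{Functional inequalities for a class of nonlocal hypoelliptic equations of H\"ormander type}. Nonlinear Anal. \textbf{193}~(2020), 111567; arXiv:1905.08887.

\bibitem{Hi}
I.I. Hirschman, Jr., \emph{Variation diminishing Hankel transforms}. J. Analyse Math. \textbf{8}~(1960/61), 307--336.

\bibitem{Ho}
L. H\"ormander, \emph{Hypoelliptic second order differential equations}. Acta Math. \textbf{119}~(1967), 147--171.

\bibitem{Kol}
A.N. Kolmogorov, \emph{Zuf\"allige Bewegungen (Zur Theorie der Brownschen Bewegung)}. Ann. of Math. (2) \textbf{35}~(1934), 116--117.

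\bibitem{LQ}
H. Li \& B. Qian, \emph{Li-Yau inequalities for Dunkl heat equations}. arXiv:2105.10132.

\bibitem{LY}
P. Li \& S.T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}. Acta Math. \textbf{156}~(1986), 153--201.

\bibitem{N}
K. Nystr\"om, \emph{Weighted Kolmogorov equations: transfer estimates, local boundedness, and Harnack inequalities}. arXiv:2609.21737.

\bibitem{W}
G.N. Watson, \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
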